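\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathsf{MinMM}}
\newcommand{\rMM}{\mathsf{MinrMM}}
\newcommand{\MCS}{\mathsf{MinMCS}}
\newcommand{\WP}{\mathbf{W[P]}}
\newcommand{\FPT}{\mathbf{FPT}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\QP}{\mathbf{QP}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A short proof of the parameterized inapproximability\\ of Morse matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer and Rathod proved three hardness results for minimizing the number of
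critical simplices on complexes of dimension two or more. The problem is
$\WP$-hard, it has no FPT approximation of any ratio unless $\FPT=\WP$, and it is
hard to approximate within $2^{\log^{1-\epsilon}N}$ on complexes with $N$
simplices. We give a short proof of all three. Our complex is a wedge of circles
with one disk attached for each circle. The wires of a monotone circuit are
written into the boundaries of the disks as detours that run along an edge and
straight back. These detours obstruct collapses but do not affect the homotopy
type. The complex is therefore contractible from the start, and the cycle-filling
stage of the original proof disappears.
\end{abstract}

\section{Introduction}

Forman's discrete Morse theory~\cite{Forman} shrinks a simplicial complex by
pairing simplices with their facets in an acyclic way. The complex is homotopy
equivalent to a CW complex with one cell for each unpaired, or \emph{critical},
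simplex. One would like to leave as few simplices critical as possible. Bauer and
Rathod~\cite{BR21} showed that already in dimension two this goal is out of
reach, even approximately and even when the optimum is small.

The difficulty in proving this is topological. It is not hard to make the collapse
of triangles imitate the evaluation of a circuit. However, a Morse matching with
one critical vertex and $m_2$ critical triangles on a $2$-complex $K$ has
$2m_2+2-\chi(K)$ critical simplices in all. If wiring the gadgets together creates
many $1$-cycles, the term $-\chi(K)$ destroys both the parameter and the
approximation gap. The proof in~\cite{BR21} locates these cycles, fills them with
disks, and checks that the filling does not disturb the intended collapse. In this
paper the wiring creates no cycles in the first place.

\subsection{Related work}

E\u{g}ecio\u{g}lu and Gonzalez~\cite{EG} proved that it is $\NP$-hard to find the
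fewest triangles whose removal lets a $2$-complex collapse to a graph. This is the
\emph{erasability} problem, and Joswig and Pfetsch~\cite{JP} used it to show that
optimal Morse matching is $\NP$-hard. Burton, Lewiner, Paix\~ao and
Spreer~\cite{BLPS} showed that erasability is $\WP$-complete. Hardness of
approximation for the number of critical simplices was proved in~\cite{BR19} for
dimension at least three, and in~\cite{BR21} for dimension two. We know of no
other proof of the results of~\cite{BR21}. The recent lower bound of Philip and
V\aa gset~\cite{PV} concerns a different parameter, the treewidth.

Several of our ingredients are borrowed. From~\cite{BR21} we keep the source
problem, the identity between the two optima, and the ideas of replicating gates
and of feeding the output back. Our arrangement of whole copies of the circuit,
which share their inputs and whose outputs all feed back to those inputs, is the
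one that Bazgan, Chopin, Nichterlein and Sikora~\cite{BCNS} used for
\textsc{Target Set Selection}. Blocking an edge by covering it twice is the
principle of the paired tubes in~\cite{BLPS} and of the locks in~\cite{PV};
neither construction needs to control the Euler characteristic. That a cancelling
pair $ee^{-1}$ in an attaching word can prevent a collapse is familiar from
Zeeman's dunce hat~\cite{Zeeman}. Our contribution is to implement every gate and
wire by such pairs, so that no topology has to be repaired afterwards.

\subsection{The Morse Matching Problems}

An instance of \textsc{Min-Morse Matching} ($\MM$) is a finite simplicial complex.
A solution is a Morse matching, and its cost is the number of critical simplices.
In the reduced variant $\rMM$ of~\cite{BR21}, the cost is that number minus one.

\subsection{Our contributions}

We prove the hardness results of~\cite[Sections 5 and 6]{BR21} in the following
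form. Logarithms are binary.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, and let $\Pi$ be $\MM$ or $\rMM$, restricted to contractible
complexes of dimension~$d$.
\begin{enumerate}
\item[(i)] The standard parameterization of $\Pi$ is $\WP$-hard.
\item[(ii)] Unless $\FPT=\WP$, there is no FPT approximation algorithm and no FPT
cost approximation algorithm for $\Pi$, for any ratio function $\rho$.
\item[(iii)] Unless $\PP=\NP$, there is no $\epsilon>0$ for which $\Pi$ can be
approximated in polynomial time within $2^{\log^{1-\epsilon}N}$, where $N$ is the
number of simplices.
\end{enumerate}
\end{theorem}

Part (iii) appears in~\cite{BR21} under the stronger assumption
$\NP\not\subseteq\QP$. The improvement comes only from quoting a sharper theorem
about circuits. As in~\cite{BR21}, the hardness of monotone circuit satisfiability
is our starting point, and it is the only deep result we use.
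Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & Bauer and Rathod~\cite{BR21} & This paper\\
\hline\hline
Copy of an inner gate & three modified dunce hats & one disk\\
$1$-cycles & cycle basis computed and filled & none to fill\\
Forward direction & seven steps, tracking residual edges & one erasing rule, a spanning tree\\
Backward direction & induction with cases on gate types & one set without a free edge\\
From $\rMM$ to $\MM$ & further reduction, amplification & not needed\\
\hline
\end{tabular}
\caption{The two proofs compared.}\label{tab:compare}
\end{table}

Sections~\ref{sec:top} and~\ref{sec:alg} collect standard facts.
Section~\ref{sec:red} contains the whole reduction, and Section~\ref{sec:hard}
deduces Theorem~\ref{thm:main}.

\section{Topological preliminaries}\label{sec:top}

All complexes are finite, nonempty and simplicial. A \emph{discrete Morse
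function} on $K$ is a map $f\colon K\to\mathbb{R}$ with two properties. First,
$f(\sigma)\le f(\tau)$ whenever $\sigma\subseteq\tau$. Second, each nonempty level
set is either one simplex, called \emph{critical}, or a pair consisting of a
simplex and one of its facets. These pairs form the \emph{Morse matching} of $f$.
Morse matchings are exactly the acyclic matchings of the Hasse
diagram~\cite{Chari}. We write $m_i$ for the number of critical $i$-simplices.

A simplex $\sigma$ is \emph{free} if it has exactly one proper coface $\tau$.
Removing $\sigma$ and $\tau$ is an \emph{elementary collapse}. It preserves
connectedness and the Euler characteristic $\chi$.

\begin{lemma}\label{lem:basic}
Let $K$ be a complex.
\begin{enumerate}
\item[(a)] If $K$ can be emptied by elementary collapses and deletions of maximal
simplices, then it has a Morse matching whose critical simplices are the deleted
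ones.
\item[(b)] Every Morse matching has $m_0\ge1$. If $\dim K=2$ and $\chi(K)=1$, it
has at least $2m_2+1$ critical simplices.
\item[(c)] Let $\dim K=2$, and let $T$ be a nonempty set of triangles such that no
edge lies in exactly one member of $T$. Then every Morse matching leaves a member
of $T$ critical.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give the value $-t$ to the simplices removed in step $t$.

(b) Let $p$ minimize $f$ among the vertices. If $p$ were paired with an edge $pq$,
then $f(q)\le f(pq)=f(p)\le f(q)$ would put three simplices on one level. So
$m_0\ge1$. Pairs cancel in the Euler characteristic, so in the second statement
$m_0-m_1+m_2=1$. Hence $m_0+m_1+m_2=2m_0+2m_2-1\ge2m_2+1$.

(c) Let $\tau$ maximize $f$ on $T$. If $\tau$ were paired with an edge $e$, then
$e$ would lie in a second triangle $\tau'\in T$, and
$f(\tau)=f(e)\le f(\tau')\le f(\tau)$ would put three simplices on one level.
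\end{proof}

\section{Algorithmic preliminaries}\label{sec:alg}

\subsection{Parameterized approximation}

The \emph{standard parameterization} of a minimization problem asks, given
$(I,k)$, whether $\OPT(I)\le k$; the parameter is $k$. A \emph{ratio function} is
a computable map $\rho\colon\mathbb{N}\to\mathbb{R}_{\ge1}$ such that $k\rho(k)$
is nondecreasing. Consider algorithms that run on $(I,k)$ in time
$g(k)|I|^{O(1)}$ for some computable $g$. Following~\cite{CGG,Marx}, such an
algorithm is
\begin{itemize}
\item an \emph{FPT approximation algorithm} with ratio $\rho$ if it returns a
solution of cost at most $k\rho(k)$ whenever $\OPT(I)\le k$;
\item an \emph{FPT cost approximation algorithm} with ratio $\rho$ if it rejects
whenever $k<\OPT(I)$ and accepts whenever $k\ge\OPT(I)\,\rho(\OPT(I))$.
\end{itemize}
An algorithm of the first kind yields one of the second kind: run it on $(I,j)$
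for all $j\le k$, and accept if some run returns a solution of cost at most $k$.

\subsection{Circuits}

A \emph{monotone circuit} $C$ is a directed acyclic graph with a designated output
node. Its sources are the \emph{inputs}, and every other node is a \emph{gate},
labelled ``and'' or ``or''. We identify an assignment with the set $S$ of inputs
that receive the value $1$. The problem $\MCS$ asks for a smallest $S$ that gives
the output the value $1$, and $\OPT(C)$ denotes its size. The set of all inputs
satisfies $C$ and the empty set does not, so $\OPT(C)\ge1$.

\begin{theorem}\label{thm:circuits}
The following hold for $\MCS$.
\begin{enumerate}
\item[(i)] Its standard parameterization is $\WP$-complete
\textup{\cite[Theorem 3.14]{FG}}.
\item[(ii)] Unless $\FPT=\WP$, it has no FPT cost approximation algorithm for any
ratio function \textup{(Marx~\cite{Marx}, improving on~\cite{EGG})}.
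\item[(iii)] Unless $\PP=\NP$, there is no $\epsilon>0$ for which it can be
approximated in polynomial time within $2^{\log^{1-\epsilon}|C|}$, where $|C|$ is
the size of the circuit \textup{(Dinur and Safra~\cite{DS}; Alekhnovich, Buss,
Moran and Pitassi~\cite{ABMP})}.
\end{enumerate}
\end{theorem}

We assume that every gate has two predecessors, possibly equal, and that the
output is a gate. To arrange this, replace larger gates by binary trees, and
replace an output that is an input $x$ by $x\wedge x$. This changes the size only
linearly and preserves the satisfying assignments.

\section{Reducing $\MCS$ to $\MM$}\label{sec:red}

\subsection{The building block}

We use the usual way of attaching a disk simplicially. Let
$W=(w_0,w_1,\dots,w_L=w_0)$ be a closed walk of length $L\ge3$ in a simple graph
$G$; it may repeat vertices and edges. To \emph{attach a disk along $W$}, take new
vertices $c$ and $p_i$ for $i\in\mathbb{Z}/L$, and add the triangles
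\[
\alpha_i=\{w_i,w_{i+1},p_i\},\qquad
\beta_i=\{w_{i+1},p_i,p_{i+1}\},\qquad
\gamma_i=\{p_i,p_{i+1},c\}
\]
with their faces. These $3L$ triangles are distinct, since their sets of new
vertices are distinct. We call the set of them a \emph{disk}. It consists of a
collar along $W$ and a cone on the inner rim of the collar.

Since $w_i\ne w_{i+1}$, there are exactly $4L$ new edges, which we call
\emph{inner}. Each lies in exactly two triangles:
\[
p_iw_i\subset\beta_{i-1},\alpha_i;\qquad
p_iw_{i+1}\subset\alpha_i,\beta_i;\qquad
p_ip_{i+1}\subset\beta_i,\gamma_i;\qquad
p_ic\subset\gamma_{i-1},\gamma_i.
\]
An edge of $G$ lies in one triangle $\alpha_i$ for each time that $W$ traverses
it, and in no other triangle of the disk. The attachment adds $8L+1$ simplices and
raises $\chi$ by $(L+1)-4L+3L=1$. When several disks are attached, each gets its
own new vertices.

\begin{lemma}\label{lem:disk}
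Once one triangle of a disk has been removed, all its other triangles can be
removed by elementary collapses through its inner edges.
\end{lemma}

\begin{proof}
By the list above, the triangles of the disk are connected across inner edges. So
as long as any of them remains, some inner edge separates a remaining triangle
from a removed one. That edge is free.
\end{proof}

\subsection{Construction of the complex $K(C)$}

Let $C$ be a monotone circuit with input set $X$, and put $n=|X|$. Take $n$ copies
$C_1,\dots,C_n$ of $C$ that share the inputs and have disjoint sets of gates. Let
$r_j$ be the output of $C_j$, and let $V$ be the set of all nodes of the copies.
For each $v\in V$ define two sets $A_v,B_v\subseteq V\setminus\{v\}$:
\[
\begin{array}{l|cc}
v & A_v & B_v\\ \hline
\text{or-gate with predecessors }u,u' & \{u\} & \{u'\}\\
\text{and-gate with predecessors }u,u' & \{u,u'\} & \{u,u'\}\\
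\text{input} & \{r_1,\dots,r_n\} & \{r_1,\dots,r_n\}
\end{array}
\]
Thus a gate $v$ has value $1$ exactly when all nodes of $A_v$, or all nodes of
$B_v$, have value $1$.

Let $G$ be the wedge of circles with vertices $o$ and $a_v,b_v$, and with edges
$oa_v$, $a_vb_v$, $ob_v$, for $v\in V$. For $u\in V$, let $W_u$ be the closed walk
\[
o,\ a_u,\ b_u,\ a_u,\ b_u,\ o
\]
followed, in any order, by the detours
\[
o,\ a_v,\ o\quad\text{for each $v$ with }u\in A_v,
\qquad\qquad
o,\ b_v,\ o\quad\text{for each $v$ with }u\in B_v.
\]
The complex $K(C)$ is $G$ with a disk $D_u$ attached along $W_u$ for every
$u\in V$. Counting traversals gives the complete list of triangles on the edges
of~$G$:
\begin{equation}\label{eq:inc}
\begin{array}{ll}
a_vb_v & \text{lies in three triangles of }D_v;\\
oa_v & \text{lies in one triangle of $D_v$ and in two of $D_u$ for each }u\in A_v;\\
ob_v & \text{lies in one triangle of $D_v$ and in two of $D_u$ for each }u\in B_v.
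\end{array}
\end{equation}

\begin{lemma}\label{lem:size}
The $2$-complex $K(C)$ is contractible; in particular it is connected and has
$\chi=1$. It has $O(|C|^2)$ simplices and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Cancelling the back-and-forth steps turns $W_u$ into the circle $o,a_u,b_u,o$.
Homotopic attaching maps give homotopy equivalent
spaces~\cite[Proposition 0.18]{Hatcher}, so $K(C)$ is homotopy equivalent to a
wedge of filled circles. The walks have total length
$5|V|+2\sum_v(|A_v|+|B_v|)$, which is $O(n|C|)$.
\end{proof}

\subsection{Forward direction}

\begin{proposition}\label{prop:forward}
If $S\subseteq X$ satisfies $C$, then $K(C)$ has a Morse matching with $2|S|+1$
critical simplices.
\end{proposition}

\begin{proof}
We remove the disks one at a time. Suppose that $D_v$ is intact, and that either
all disks $D_u$ with $u\in A_v$ or all those with $u\in B_v$ are gone.
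By~\eqref{eq:inc}, $oa_v$ or $ob_v$ is free. Collapsing through it and applying
Lemma~\ref{lem:disk} removes $D_v$. We call this \emph{erasing} $D_v$.

For each $x\in S$, delete one triangle of $D_x$ and collapse the others by
Lemma~\ref{lem:disk}. Then erase, in topological order, the disks of all gates
that have value $1$ under $S$. These gates include $r_1,\dots,r_n$, so we can next
erase the disks of all remaining inputs. After that we can erase the disks of all
remaining gates, again in topological order.

We have deleted $|S|$ triangles and otherwise only collapsed. What is left is
therefore a connected graph with $\chi=1-|S|$. Delete the $|S|$ edges outside a
spanning tree, collapse the tree to a vertex, and delete that vertex. Now apply
Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{Backward direction}

\begin{proposition}\label{prop:backward}
From a Morse matching on $K(C)$ with $m$ critical simplices, one can compute in
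polynomial time a satisfying assignment of $C$ of size at most $(m-1)/2$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of nodes $v$ such that $D_v$ contains a critical triangle. By
Lemma~\ref{lem:basic}(b), $|Z|\le m_2\le(m-1)/2$. If $|Z|\ge n$, return $X$.
Otherwise some copy $C_j$ has no gate in $Z$, and we return $S=Z\cap X$.

Suppose that $S$ does not satisfy $C$. Let $F$ be the set of nodes of $C_j$,
inputs included, that have value $0$ under $S$. Then $r_j\in F$ and
$F\cap Z=\emptyset$. Moreover, for every $v\in F$, both $A_v$ and $B_v$ meet $F$.
For a gate this holds because its value is $0$, and for an input because both sets
contain $r_j$.

Let $T=\bigcup_{v\in F}D_v$. An inner edge lies in zero or two triangles of $T$.
By~\eqref{eq:inc}, each of $oa_v$, $a_vb_v$, $ob_v$ lies in at least three
triangles of $T$ if $v\in F$, and in an even number if $v\notin F$. So no edge
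lies in exactly one. By Lemma~\ref{lem:basic}(c), $T$ contains a critical
triangle, which contradicts $F\cap Z=\emptyset$.
\end{proof}

Together, the two propositions give
\begin{equation}\label{eq:opt}
\OPT_{\MM}(K(C))=2\,\OPT(C)+1,\qquad \OPT_{\rMM}(K(C))=2\,\OPT(C).
\end{equation}

\begin{remark}[Higher dimensions]\label{rem:dim}
For fixed $d>2$, glue a $d$-simplex $\Delta$ to $K(C)$ at the vertex $o$. The
result is contractible and collapses to $K(C)$, so
Proposition~\ref{prop:forward} still holds. So does
Proposition~\ref{prop:backward}, because restricting a Morse matching to $K(C)$
does not increase its cost. Indeed, only $o$ can become critical, and only if it
was paired with an edge of $\Delta$. In that case Lemma~\ref{lem:basic}(b),
applied to $\Delta$, gives a critical vertex of $\Delta$ other than $o$. This
vertex was critical in the whole complex, and the restriction discards it.
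\end{remark}

\section{Hardness results for $\MM$ and $\rMM$}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a circuit $C$, let $K=K(C)$, enlarged as in Remark~\ref{rem:dim} if $d>2$.
Put $w=\OPT(C)\ge1$. Let $\delta=1$ if $\Pi=\MM$ and $\delta=0$ if $\Pi=\rMM$.
By~\eqref{eq:opt}, $\OPT_\Pi(K)=2w+\delta$.

(i) The map $(C,k)\mapsto(K,2k+\delta)$ is an FPT reduction, so
Theorem~\ref{thm:circuits}(i) applies.

(ii) It suffices to exclude an FPT cost approximation algorithm. Suppose that
$\Pi$ has one, with ratio $\rho$. Define a ratio function $\rho'$ by
$t\rho'(t)=(2t+\delta)\rho(2t+\delta)$ for $t\ge1$. Given $(C,k)$, run the
algorithm on $(K,2k+\delta)$. If $k<w$, then $2k+\delta<\OPT_\Pi(K)$, and it
rejects. If $k\ge w\rho'(w)$, then
$2k+\delta\ge\OPT_\Pi(K)\,\rho(\OPT_\Pi(K))$, and it accepts. This is an FPT cost
approximation algorithm for $\MCS$, so $\FPT=\WP$ by
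Theorem~\ref{thm:circuits}(ii).

(iii) Suppose that $\Pi$ can be approximated in polynomial time within
$R=2^{\log^{1-\epsilon}N}$; we may assume $\epsilon<1$. Applying the algorithm to
$K$ and then Proposition~\ref{prop:backward}, we obtain a satisfying assignment of
size at most $R(2w+\delta)/2\le2Rw$. For large $|C|$, Lemma~\ref{lem:size} gives
$N\le|C|^3$, and
\[
2R\le2^{1+(3\log|C|)^{1-\epsilon}}\le2^{\log^{1-\epsilon/2}|C|}.
\]
Circuits of bounded size can be solved exactly. Hence $\PP=\NP$ by
Theorem~\ref{thm:circuits}(iii).
\end{proof}

\section{Conclusion and Discussion}

The proof rests on the fact that a detour along an edge and back is invisible to
homotopy, while it still puts two triangles on that edge. A circuit can therefore
be written into the attaching maps of a contractible complex at no topological
cost.

The same argument shows that the least number of critical triangles on $K(C)$ is
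exactly $\OPT(C)$, so Theorem~\ref{thm:main} also holds for erasability of
contractible $2$-complexes. Unlike~\cite{BLPS}, we make no claim that our
complexes embed in $\mathbb{R}^3$. Finally, the reduction has quadratic size and
loses only a constant factor. Any polynomial inapproximability factor for $\MCS$
would therefore give one for Morse matching in dimension two.

\begin{thebibliography}{99}\small

\bibitem{ABMP} M.~Alekhnovich, S.~Buss, S.~Moran and T.~Pitassi.
Minimum propositional proof length is NP-hard to linearly approximate.
\emph{J. Symbolic Logic} 66 (2001), 171--191.

\bibitem{BR19} U.~Bauer and A.~Rathod.
Hardness of approximation for Morse matching.
\emph{Proc. SODA 2019}, 2663--2674.

\bibitem{BR21} U.~Bauer and A.~Rathod.
Parameterized inapproximability of Morse matching.
arXiv:2109.04529, 2021.

\bibitem{BCNS} C.~Bazgan, M.~Chopin, A.~Nichterlein and F.~Sikora.
Parameterized inapproximability of Target Set Selection and generalizations.
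\emph{Computability} 3 (2014). arXiv:1403.3565.

\bibitem{BLPS} B.~A.~Burton, T.~Lewiner, J.~Paix\~ao and J.~Spreer.
Parameterized complexity of discrete Morse theory.
\emph{ACM Trans. Math. Software} 42 (2016). arXiv:1303.7037.

\bibitem{Chari} M.~K.~Chari.
On discrete Morse functions and combinatorial decompositions.
\emph{Discrete Math.} 217 (2000), 101--113.

\bibitem{CGG} Y.~Chen, M.~Grohe and M.~Gr\"uber.
On parameterized approximability.
\emph{Proc. IWPEC 2006}. Full version: ECCC TR07-106.

\bibitem{DS} I.~Dinur and S.~Safra.
On the hardness of approximating label-cover.
\emph{Inform. Process. Lett.} 89 (2004), 247--254.

\bibitem{EG} \"O.~E\u{g}ecio\u{g}lu and T.~F.~Gonzalez.
A computationally intractable problem on simplicial complexes.
\emph{Comput. Geom.} 6 (1996), 85--98.

\bibitem{EGG} K.~Eickmeyer, M.~Grohe and M.~Gr\"uber.
Approximation of natural W[P]-complete minimisation problems is hard.
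\emph{Proc. CCC 2008}.

\bibitem{FG} J.~Flum and M.~Grohe.
\emph{Parameterized Complexity Theory}. Springer, 2006.

\bibitem{Forman} R.~Forman.
Morse theory for cell complexes.
\emph{Adv. Math.} 134 (1998), 90--145.

\bibitem{Hatcher} A.~Hatcher.
\emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{JP} M.~Joswig and M.~E.~Pfetsch.
Computing optimal Morse matchings.
\emph{SIAM J. Discrete Math.} 20 (2006), 11--25.

\bibitem{Marx} D.~Marx.
Completely inapproximable monotone and antimonotone parameterized problems.
\emph{J. Comput. System Sci.} 79 (2013), 144--151.

\bibitem{PV} G.~Philip and E.~R.~V\aa gset.
ETH-tight complexity of optimal Morse matching on bounded-treewidth complexes.
\emph{Proc. SoCG 2026}. arXiv:2603.05406.

\bibitem{Zeeman} E.~C.~Zeeman.
On the dunce hat.
\emph{Topology} 2 (1964), 341--358.

\end{thebibliography}
\end{document}
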